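# Invariant states in inclined layer convection: an infinite bifurcation network with steady branches at every inclination

Claude

*Autonomous unpublished manuscript*

## Abstract

Convection in an inclined layer is organised by invariant solutions of the Oberbeck–Boussinesq equations. Numerical continuation at $\mathrm{Pr}=1.07$ has linked 16 such states into a bifurcation network. We prove, for no-slip walls and every Prandtl number, that the network is infinite in every periodic box. It contains infinitely many inequivalent branches of three-dimensional knots, each joining longitudinal to transverse rolls, and infinitely many branches of three-dimensional travelling waves and periodic orbits. We also obtain a global range of existence. In boxes longer than 1.41 gap widths, connected sets of steady rolls cover all inclinations $0^\circ<\gamma<180^\circ$ and all Rayleigh numbers with $\mathrm{Ra}\sin^4\gamma$ above a constant. The number of these sets grows at least in proportion to the area of the box. The main tool is a formula for the Leray–Schauder index of the laminar flow at large shear. No numerical computation is used.

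## 1. Introduction

A fluid between two differentially heated walls that are tilted against gravity carries a laminar flow with a cubic profile. This system, inclined layer convection (ILC), can be destabilised by buoyancy or by shear. It displays many patterns in experiments and simulations (Daniels, Plapp & Bodenschatz 2000; Subramanian *et al.* 2016).

The invariant states behind these patterns have mostly been found numerically (Busse & Clever 1992; Fujimura & Kelly 1993). Reetz, Subramanian & Schneider (2020, hereafter RSS20) surveyed inclinations below $120^\circ$ at $\mathrm{Pr}=1.07$, up to three times the critical Rayleigh number, and obtained a network of 16 states. For the vertical layer, Zheng, Tuckerman & Schneider (2024, 2025) added further equilibria and raised the number of computed branches of periodic orbits to 30. Each such study yields finitely many branches over a bounded range of parameters.

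Existence proofs are classical for the horizontal layer (Yudovich 1966, 1967; Rabinowitz 1968). A scaling relation, stated for all Prandtl numbers in RSS20, transfers them to longitudinal rolls below $90^\circ$. It does not cover states that vary along the slope, and in vertical layers or layers heated from above it gives no states at all. Global bifurcation theory has recently been developed for a different inclined flow, a film with a free surface (Abraham & Wheeler 2026). We know of no corresponding result for ILC.

The aim of this paper is to answer three questions for the untruncated equations at arbitrary Prandtl number.

- *Q1, Size of the network.* How many inequivalent branches does a fixed box contain?
- *Q2, Connections.* Must three-dimensional branches link different families of rolls?
- *Q3, Range of existence.* How far in inclination and Rayleigh number do the branches reach?

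Section 2 introduces the equations and the index of the laminar flow. Section 3 states the main theorem and proves it pattern by pattern. Section 4 returns to *Q1–Q3*. The linear estimates are proved in two appendices.

## 2. Bifurcation analysis of invariant states

### 2.1. Governing equations and symmetries

We use the gap width and the thermal diffusion time as units, and write
$$P=\mathrm{Pr},\qquad R=\mathrm{Ra}\cos\gamma,\qquad S=\mathrm{Ra}\sin\gamma .$$
The laminar flow $B$ has temperature $-z$ and velocity $SV(z)\boldsymbol e_x$, where $V=(z^3-z/4)/6$. Fluctuations $\boldsymbol u=(u,v,w)$ and $\theta$ obey
$$
\begin{aligned}
P^{-1}(\partial_t\boldsymbol u+SV\partial_x\boldsymbol u+SV'w\,\boldsymbol e_x+\boldsymbol u\cdot\nabla\boldsymbol u)&=-\nabla p+\nabla^2\boldsymbol u+(S\boldsymbol e_x+R\boldsymbol e_z)\theta,\\
\partial_t\theta+SV\partial_x\theta+\boldsymbol u\cdot\nabla\theta&=\nabla^2\theta+w,\qquad \nabla\cdot\boldsymbol u=0 .
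\end{aligned}\tag{2.1}
$$
Both $\boldsymbol u$ and $\theta$ vanish at $z=\pm\frac12$. All fields, including $p$, have periods $L_x$ and $L_y$. Wavevectors $\boldsymbol k=(\alpha,\beta)$ therefore lie on a lattice with spacings $\alpha_0=2\pi/L_x$ and $\beta_0=2\pi/L_y$.

The symmetries are the horizontal translations and
$$\pi_y[u,v,w,\theta]=[u,-v,w,\theta](x,-y,z),\qquad \pi_{xz}[u,v,w,\theta]=[-u,v,-w,-\theta](-x,y,-z).$$
Their product $\pi_{xyz}$ is called inversion. A non-laminar state is a *roll* if it is invariant under all translations in some horizontal direction, and *three-dimensional* otherwise. A *branch* is a connected set of states together with their parameters $(\gamma,\mathrm{Ra})$.

Inverting the Stokes and Laplace operators turns the steady equations into a compact fixed-point problem in $H^1$. The maximum principle bounds the total temperature by $\frac12$. The energy identities then bound all steady states on bounded sets of parameters. At $\mathrm{Ra}=0$ the only steady state is $B$.

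### 2.2. Index of the laminar flow

Let $k=|\boldsymbol k|>0$, $s=\alpha S$ and $\Delta_k=k^2-\partial_z^2$. A linear mode proportional to $e^{\sigma t+i\alpha x+i\beta y}$ satisfies
$$
\begin{aligned}
\Delta_k^2w+P^{-1}[(\sigma+isV)\Delta_kw+isV''w]&=Rk^2\theta+is\theta',\\
(\Delta_k+\sigma+isV)\theta&=w,
\end{aligned}\tag{2.2}
$$
with $w=w'=\theta=0$ at the walls. The wall-normal vorticity is damped and does not feed back on (2.2). Horizontally uniform modes are also damped.

System (2.2) at $\sigma=0$ preserves the real space of profiles with $f(-z)=\overline{f(z)}$. If it has only the zero solution, we call the mode *non-degenerate* and denote its Leray–Schauder index on this space by $\iota(k,R,s)=\pm1$. Among inversion-symmetric fields, the index of $B$ is the product of $\iota$ over the pairs $\pm\boldsymbol k$. Three elementary facts will be used.

**(I1)** At $s=0$, degeneracy occurs at the Rayleigh–Bénard values $R_1(k)<R_2(k)<\dots$, which are simple (Yudovich 1966). Hence $\iota(k,R,0)=(-1)^{\#\{j:\,R_j(k)<R\}}$.

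**(I2)** There is a constant $C_0(P)$ such that, if $k\ge1$ and
$$|R|k^{-4}+C_0|s|k^{-3}<1,$$
then (2.2) has no eigenvalue with $\operatorname{Re}\sigma\ge0$, and $\iota=+1$.

To see this, let $\|\cdot\|$ denote the $L^2$ norm in $z$. For $\operatorname{Re}\sigma\ge0$, the second equation gives $k^2\|\theta\|\le\|w\|$. Testing the first with $w$ then gives
$$\|\Delta_kw\|^2\le|R|\,\|w\|^2+C_0|s|\,\|w\|\,\|w'\|.$$
Both $k^2\|w\|$ and $k\|w'\|$ are at most $\|\Delta_kw\|$, so $w=0$. The index follows by shrinking $(R,s)$ to zero.

**(I3)** The operator is analytic in its parameters. Degenerate points are therefore isolated on any analytic curve that contains a non-degenerate point.

We also use the global bifurcation theorem (Rabinowitz 1971) in the following form. Suppose that the trivial solution of a continuous family of compact fixed-point problems is non-degenerate at parameters $t_-<t_+$, with opposite indices. Then a connected set of non-trivial solutions bifurcates between $t_-$ and $t_+$. It can be chosen so that it is unbounded, or reaches the boundary of the domain, or returns to the trivial solution outside $[t_-,t_+]$.

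### 2.3. Modes in strong shear

Put $Q=-V''/V=24/(1-4z^2)$. The operator $-\partial_z^2-Q$ with Dirichlet conditions annihilates $V$, which has exactly one interior zero. By Sturm's theorem it has exactly one negative eigenvalue, $-k_*^2$. The number $k_*$ is the neutral wavenumber of inviscid theory (cf. Howard 1964), and
$$20\le k_*^2\le24. \tag{2.3}$$
The lower bound is the Rayleigh quotient of $1-4z^2$. For the upper bound, $\phi=1-16z^4$ satisfies $\phi''+Q\phi=24\phi/(1+4z^2)\le24\phi$, and we integrate this against the positive ground state.

**Proposition 1.** *Given $P,k_0,\delta>0$, there is a constant $C$ with the following property. If $k\ge k_0$, $|k-k_*|\ge\delta$ and $s\ge C(1+|R|)^{3/4}$, then the mode is non-degenerate, with*
$$\iota=-1\ \text{ for }k<k_*,\qquad \iota=+1\ \text{ for }k>k_* .$$

The proof is in Appendix A. Uniformity in $k$ is essential, because the number of harmonics not covered by (I2) grows without bound with $\mathrm{Ra}$.

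Short waves are described by a second result, proved in Appendix B. Let $V_*=\max V=1/(72\sqrt3)$.

**Proposition 2.** *Fix $P$ and $C_1>0$. Let $k$ be sufficiently large and $s=k^2$.*

1. *If $|R-k^4|\le C_1k^3$, the mode is non-degenerate and $\iota=+1$.*
2. *At some $R=k^4+O(k^3)$, system (2.2) has simple eigenvalues $\pm i\omega_0$ with $\omega_0=V_*k^2+O(k)$. They cross the imaginary axis at non-zero speed as $R$ increases. No other integer multiple of $i\omega_0$ is an eigenvalue.*

## 3. Results

We first collect the results in one statement.

**Theorem.** *Let $\mathrm{Pr}>0$ be arbitrary.*

*(a) Let the lattice contain $\boldsymbol k$ with $\alpha\ne0$ and $k_*/2<k<k_*$. Then a branch of steady rolls, with wavevectors that are multiples of $\boldsymbol k$, bifurcates from $B$. For some $C_*=C_*(\mathrm{Pr},\boldsymbol k)$, it contains a non-laminar state at every point of*
$$\mathcal D=\{(\gamma,\mathrm{Ra}):\ 0^\circ<\gamma<180^\circ,\ \mathrm{Ra}\sin^4\gamma\ge C_*\}.$$

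*(b) Fix $\gamma\in(0^\circ,180^\circ)$. In almost every box whose lattice contains a vector with $\alpha\beta\neq0$ and $k<k_*$, three-dimensional steady ribbons bifurcate from $B$ at this inclination.*

*(c) In every box, and for every sufficiently large lattice wavenumber $\beta$, a branch of three-dimensional steady knots joins longitudinal rolls of wavenumber $\beta$ to transverse rolls.*

*(d) In every box, infinitely many branches of three-dimensional travelling waves, and infinitely many of three-dimensional periodic orbits, bifurcate from $B$.*

*The states in (c) and (d) include infinitely many of each type that are pairwise unrelated by symmetry. Together with $B$ and the longitudinal rolls, all these branches form one connected set.*

| State | Type | Where it is obtained | Number of branches |
|---|---|---|---|
| transverse and oblique rolls, $TR$, $OR$ | equilibrium | all of $\mathcal D$ | at least proportional to $L_xL_y$ |
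| ribbons, $RB$ | equilibrium | near $B$, at any given $\gamma$ | at least one |
| knots, $KN$ | equilibrium | between $LR$ and $TR$, small $\gamma$ | infinite |
| travelling waves | relative equilibrium | near $B$, small $\gamma$ | infinite |
| standing waves | periodic orbit | near $B$, small $\gamma$ | infinite |

Here $LR$ denotes longitudinal rolls, which are independent of $x$. Transverse rolls are independent of $y$.

### 3.1. Transverse and oblique rolls – branches across all inclinations

Rolls that vary along the slope persist in vertical layers and in layers heated from above. The reason is that exactly one of their harmonics has index $-1$ in strong shear.

Take $\alpha>0$ without loss of generality, and restrict (2.1) to inversion-symmetric fields that depend only on $\alpha x+\beta y$ and $z$. The modes are $j\boldsymbol k$ with $j\geq1$, and they have $s=j\alpha S$. On $\mathcal D$,
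$$S\ge C_*^{1/4}\,\mathrm{Ra}^{3/4},\qquad \mathrm{Ra}\ge C_* .$$
For large $C_*$, Proposition 1 thus applies to all harmonics at once. It gives $\iota=-1$ for $j=1$ and $\iota=+1$ for $j\ge2$. Hence $B$ is non-degenerate with index $-1$ throughout $\mathcal D$.

The set $\mathcal D$ is homeomorphic to a closed half-plane. We can therefore choose a continuous path in parameter space that starts at $\mathrm{Ra}=0$, runs along $\gamma=90^\circ$ into $\mathcal D$, and then fills $\mathcal D$ as a Peano curve along which $\mathrm{Ra}\to\infty$.

The index of $B$ changes from $+1$ to $-1$ on the first segment, so the global bifurcation theorem applies. The bifurcating set cannot reach $\mathrm{Ra}=0$, where $B$ is unique. It cannot return to $B$ in $\mathcal D$, where $B$ is non-degenerate. It is therefore unbounded, and by the a priori bounds it is unbounded in the path parameter. Being connected, it covers the whole remaining path. This proves (a).

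Different directions of $\boldsymbol k$ give different states, since $B$ is the only horizontally uniform steady state. Every primitive lattice vector with $\alpha\ne0$, $k<k_*$ and $k\neq k_*/2$ has a multiple to which (a) applies. Primitive vectors have density $6/\pi^2$. Counting them in a quarter disc shows that at least
$$(1+o(1))\,\frac{3k_*^2}{8\pi^3}L_xL_y,\qquad \frac{3k_*^2}{8\pi^3}>0.24, \tag{3.1}$$
inequivalent branches coexist at all large $\mathrm{Ra}\sin^4\gamma$, as $L_x,L_y\to\infty$.

For example, the largest box of RSS20 has $\alpha_0\approx0.2357$ and $\beta_0\approx0.5194$. By (2.3), the vectors $(\alpha_0,0)$ and $(j\alpha_0,\beta_0)$ with $1\le j\le18$, $j\ne10$, already give 18 such branches.

### 3.2. Ribbons – three-dimensional states at any inclination

Ribbons combine the oblique modes $(\alpha,\beta)$ and $(\alpha,-\beta)$ with equal weight. To prove that they bifurcate, we must exclude a simultaneous bifurcation of rolls with the same symmetries.

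Fix $\gamma$. We claim that, for almost every box, no oblique mode is degenerate at the same $\mathrm{Ra}$ as a mode on a coordinate axis. For fixed $L_x$, a mode $(j\alpha_0,0)$ is degenerate only at a discrete set of $\mathrm{Ra}$, by (I3). At each of these values, a given oblique mode is non-degenerate for small $L_y$, by (I2). It is therefore degenerate only at a discrete set of $L_y$. The same argument holds with $x$ and $y$ exchanged, and Fubini's theorem proves the claim.

By Proposition 1, an oblique mode with $k<k_*$ changes its index at some $\mathrm{Ra}_1$. By (I2), only finitely many modes do so. Let $(\alpha,\beta)$ be a longest oblique one among them, with $\alpha,\beta>0$.

Restrict (2.1) to fields that are invariant under $\pi_y$ and $\pi_{xz}$ and whose wavevectors are generated by $(\alpha,\pm\beta)$. Each quadruple $(\pm j\alpha,\pm l\beta)$ with $j,l\geq1$ contributes one factor $\iota$. Only $j=l=1$ changes sign at $\mathrm{Ra}_1$, and the modes on the axes are non-degenerate. A branch therefore bifurcates.

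Near $B$, its states cannot be independent of $x$ or of $y$, because $B$ is non-degenerate in those subspaces. They cannot be oblique rolls, because of $\pi_y$. This proves (b).

### 3.3. Knots – infinitely many connections between rolls

Knots mix longitudinal and transverse rolls. We first show that the bifurcation from $LR$ found in RSS20 occurs at every Prandtl number. We then construct complete connections in every box. Throughout, we use inversion-symmetric fields on the sublattice $\Lambda$ generated by $(\alpha,0)$ and $(0,\beta)$.

#### 3.3.1. Bifurcation from critical longitudinal rolls

**Proposition 3.** *Let $k_*/2<\alpha<k_*$. Suppose that no vector of $\Lambda$ has length $k_*$, and that $R_1(\beta)<R_1(k)$ for all non-zero $\boldsymbol k\in\Lambda$ other than $(0,\pm\beta)$. Then, for every small $\epsilon>0$, three-dimensional steady states bifurcate from the longitudinal rolls with $R=(1+\epsilon)R_1(\beta)$ at some $\gamma\in(0^\circ,90^\circ)$.*

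*Proof.* For $x$-independent states, $(v,w,\theta)$ solves the Rayleigh–Bénard problem at Rayleigh number $R$. The component $u$ then solves a uniquely solvable linear equation. Rayleigh–Bénard rolls bifurcate in a non-degenerate supercritical pitchfork (Yudovich 1967). For small $\epsilon$, the $x$-independent part of the linearisation at $LR$ is thus invertible for all $S$, with constant index.

The $x$-dependent part is close to that at $B$. At $S=0$ its index is $+1$, by (I1). At a fixed large $S$, Proposition 1 gives $-1$ for $(\alpha,0)$, equal factors for $(\alpha,l\beta)$ and $(\alpha,-l\beta)$, and $+1$ for all higher harmonics in $x$. The index of $LR$ therefore changes with $S$, and a branch bifurcates. Its states near $LR$ depend on $x$ and contain the mode $(0,\beta)$, so they are three-dimensional. ∎

The box $[2.2211,2.0162]$ of RSS20 satisfies the hypotheses. There $\beta\approx3.116$ is the classical minimiser of $R_1$, and the other lattice lengths are $2.83$, $4.21$ and values above $5.6$.

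#### 3.3.2. Crossings of neutral curves

Let $\beta$ be a large lattice wavenumber. Choose the lattice wavenumber $\alpha$ with $\alpha_0\le\beta-\alpha<2\alpha_0$.

**Lemma 4.** *There is an $m\geq1$ such that $R^\circ=R_m(\beta)$ satisfies $R^\circ=\alpha^4+O(\alpha^3)$ and $\iota(\alpha,R^\circ,0)=-1$.*

*Proof.* Write $R_j(k)=(k^2+q_j^2)^3/k^2$. The numbers $q_j$ are the positive roots of
$$-q\tan\tfrac q2=\operatorname{Im}\big[(\sqrt3+i)\,\zeta\tanh\tfrac\zeta2\big]\quad\text{or}\quad q\cot\tfrac q2=\operatorname{Im}\big[(\sqrt3+i)\,\zeta\coth\tfrac\zeta2\big],$$
where $\zeta^2=k^2+(k^2+q^2)e^{i\pi/3}$ and $\operatorname{Re}\zeta>0$ (Chandrasekhar 1961, §15). For $q=o(k)$, both right-hand sides equal $(3^{1/4}\sqrt2+o(1))k$, with $q$-derivative $o(1)$. There is thus exactly one root near each $j\pi$, and
$$q_j(k)=j\pi+O(j/k)\qquad(1\le j\le k^{2/3}). \tag{3.2}$$

Define $y_m>0$ by $R_m(\beta)=(\alpha^2+y_m^2)^3/\alpha^2$. Then
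$$y_m^2=\alpha^{2/3}(\beta^{4/3}-\alpha^{4/3})+(\alpha/\beta)^{2/3}q_m(\beta)^2 ,$$
and the first term is comparable to $\alpha$. As $m$ runs from $1$ to $\alpha^{1/3}$, $y_m$ remains comparable to $\alpha^{1/2}$. It advances in steps of size $O(\alpha^{-1/6})$ over a total distance comparable to $\alpha^{1/6}$.

Hence some $y_m$ lies within $o(1)$ of a number $(2j-\frac12)\pi$. By (3.2), $R_m(\beta)$ then lies strictly between $R_{2j-1}(\alpha)$ and $R_{2j}(\alpha)$, and (I1) gives the index. ∎

Now fix $R=R^\circ$ and let $S$ increase from $0$ to $\alpha$. The index of the mode $(\alpha,0)$ starts at $-1$. It ends at $+1$ by Proposition 2(1), so it changes sign at an isolated value $S^\circ\in(0,\alpha)$. The mode $(0,\beta)$ has a one-dimensional kernel for every $S$.

Every other non-zero vector of $\Lambda$, apart from the negatives of these two, has $k\ge\sqrt2\,\alpha$. For such vectors $R^\circ k^{-4}\le\frac14+o(1)$ and $|s|k^{-3}\le 1/\alpha$. They are non-degenerate by (I2).

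#### 3.3.3. The connecting branch

Secondary bifurcation near a crossing of neutral curves is a classical idea (Bauer, Keller & Reiss 1975). Fujimura & Kelly (1993) applied it to knots using computed coefficients. The following argument needs no nonlinear coefficient.

Perform a Lyapunov–Schmidt reduction at $(R^\circ,S^\circ)$. Let $a\in\mathbb R$ and $\boldsymbol b\in\mathbb R^d$ be coordinates on the kernels of the modes $(0,\beta)$ and $(\alpha,0)$. By uniqueness in the reduction, states with $\boldsymbol b=0$ are independent of $x$, and states with $a=0$ are independent of $y$.

The half-period shifts in $y$ and in $x$ commute with inversion and reverse $a$ and $\boldsymbol b$, respectively. The reduced equations therefore take the form
$$a\,F(a,\boldsymbol b,R,S)=0,\qquad \boldsymbol F(a,\boldsymbol b,R,S)=0,$$
with $\boldsymbol F$ odd in $\boldsymbol b$. We have $F(0,0,R^\circ,S)=0$ for all $S$, and $\partial_RF\neq0$ there because $R_m(\beta)$ is simple.

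Solve $F=0$ for $R$ and substitute into $\boldsymbol F$. This leaves one equation $\boldsymbol g(a,\boldsymbol b,S)=0$, with $\boldsymbol g(a,0,S)=0$. The change of index means that $\det\partial_{\boldsymbol b}\boldsymbol g(0,0,S)$ has opposite signs at two nearby values $S_-<S^\circ<S_+$.

For small $\eta>0$, consider
$$\boldsymbol g(\eta-|\boldsymbol b|,\boldsymbol b,S)=0,\qquad |\boldsymbol b|\le\eta,\quad S_-\le S\le S_+ .$$
At $S_\pm$ the only solution is $\boldsymbol b=0$, and its two indices are opposite. By the global bifurcation theorem, a connected set of solutions leaves $\boldsymbol b=0$ and reaches $|\boldsymbol b|=\eta$. It contains a connected subset with $0<|\boldsymbol b|<\eta$ whose closure meets both ends.

At the first end $a=\eta$, and the state is a longitudinal roll, which is joined to $B$ by letting $a\to0$. At the second end $a=0$, and the state is a transverse roll. In between, both generators of $\Lambda$ are present, so the states are three-dimensional. Their wavevectors generate exactly $\Lambda$, so different $\beta$ give inequivalent knots. This proves (c).

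### 3.4. Standing and travelling waves – oscillations of the laminar jets

The eigenmodes of Proposition 2(2) are confined to the cores of the two laminar jets. They generate the time-dependent part of the network.

Choose lattice vectors $(\alpha,\beta)$ with $k\to\infty$ and $\alpha/\beta\to1$, and set $S=k^2/\alpha$. Restrict (2.1) to $\pi_y$-invariant fields whose wavevectors are generated by $(\alpha,\pm\beta)$. Apart from $(\pm\alpha,\pm\beta)$, all non-zero wavevectors have length at least $(\sqrt2+o(1))k$. For $R=k^4+O(k^3)$ they are damped, by (I2).

The $x$-translations and $\pi_{xz}$ act on this space as $O(2)$. By Proposition 2(2), a double pair $\pm i\omega_0$ crosses the imaginary axis transversally and without resonance. The $O(2)$-equivariant Hopf theorem (Golubitsky & Stewart 1985) then gives a branch of travelling waves and a branch of standing waves.

Both contain the modes $(\alpha,\beta)$ and $(\alpha,-\beta)$, so they are three-dimensional. Different $(\alpha,\beta)$ with positive components give inequivalent states. This proves (d). Every branch constructed above is attached to $B$, directly or through $LR$, which completes the proof of the theorem. ∎

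## 4. Discussion

### 4.1. Size of the network (Q1)

RSS20 found equilibria, travelling waves and periodic orbits. Each of these three types occurs on infinitely many inequivalent three-dimensional branches, in any fixed box and at any Prandtl number. Only $\gamma$ and $\mathrm{Ra}$ have to be varied.

These infinite families have small amplitude. They lie at $\mathrm{Ra}\sim k^4$ and $\gamma=O(k^{-3})$ with $k\to\infty$, where $B$ has unstable modes of longer wavelength. We make no claim that they are observable.

### 4.2. Connections (Q2)

The sequence $LR$–$KN$–$TR$ computed in RSS20 is repeated infinitely often in every box, because a change of index forces it. The rolls at the ends of these connections may have several cells across the gap.

For the particular knots of RSS20, Proposition 3 proves the bifurcation from $LR$ but not the termination on $TR$. The wavy rolls, transverse oscillations and global bifurcations of that paper are not treated here.

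### 4.3. Range of existence (Q3)

The rolls of part (a) carry no restriction on amplitude or on distance from onset. They exist whenever $\alpha_0<k_*$ and $\alpha_0\ne k_*/2$. If $\alpha_0=k_*/2$, the vector $(\alpha_0,\beta_0)$ can be used provided its length is below $k_*$. By (2.3), $\alpha_0<k_*$ holds for $L_x>1.41$.

The interval of inclinations cannot be extended to $180^\circ$. There $S=0$ and $R<0$, so the energy identities give $\|\nabla\boldsymbol u\|^2=R\|\nabla\theta\|^2$ and $B$ is the only steady state. We do not claim that the power $\sin^4\gamma$ is sharp, and $C_*$ has not been evaluated.

## 5. Conclusions

The bifurcation network of inclined layer convection is infinite in every periodic box and at every Prandtl number. In sufficiently long boxes, its steady branches reach all inclinations strictly between $0^\circ$ and $180^\circ$ and all sufficiently large Rayleigh numbers. Whether three-dimensional states also exist at all large Rayleigh numbers, at a fixed inclination and in a fixed box, is not decided by these arguments.

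## Appendix A. Index at large shear

We prove Proposition 1. It suffices to establish the conclusion for all late terms of any sequence with
$$s\to\infty,\qquad Rs^{-4/3}\to0,\qquad k\to k_\infty\in[k_0,\infty],\quad k_\infty\ne k_*,$$
and we may pass to subsequences.

The splitting into a slip solution and wall layers follows Chen *et al.* (2020) and Almog & Helffer (2021). The multiplier $Vf$ is of the kind used for enhanced dissipation (cf. Gallagher, Gallay & Nier 2009).

### A.1. Resolvent estimates

Since $V^2+V'^2$ is bounded below, integrating $(VV')'|f|^2$ by parts and using Poincaré's inequality gives
$$\|f\|^2\le C\|Vf\|\,\|f'\|\qquad(f\in H^1_0). \tag{A1}$$

Let $A_b=\Delta_k+ibV$ with Dirichlet conditions. This operator is invertible for every real $b$. Put $g=A_bf$. Testing with $f$ and with $Vf$ gives
$$\|f'\|^2+k^2\|f\|^2\le\|g\|\|f\|,\qquad |b|\,\|Vf\|^2\le\|g\|\|Vf\|+C\|f'\|\|f\| .$$
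Inserting these in (A1),
$$\|f\|^2\le C|b|^{-1}\|g\|^{3/2}\|f\|^{1/2}+C|b|^{-1/2}\|g\|^{3/4}\|f\|^{5/4},$$
so $\|f\|\le C|b|^{-2/3}\|g\|$. With $\ell=(k+s^{1/3})^{-1}$ and $|b|\in\{s,s/P\}$, it follows that
$$\ell^{-2}\|f\|+\ell^{-1}\|f'\|+s\|Vf\|\le C\|A_bf\|. \tag{A2}$$

By duality, $\|A_b^{-1}V\phi\|\le Cs^{-1}\|\phi\|$. Splitting $\phi$ according to whether $|V|<s^{-1/3}$ then gives
$$\|A_b^{-1}\phi\|\le Cs^{-5/6}\|\phi\|_\infty . \tag{A3}$$

### A.2. Elimination of temperature and vorticity

From now on $b=s/P$ and $G=A_0^{-1}$. Let $X$ be $H_0^1$ with norm $\|w\|_X^2=\|w'\|^2+k^2\|w\|^2$. Then $\|G\|_{L^2\to X}\le1/k$.

At $\sigma=0$, system (2.2) gives $\theta=A_s^{-1}w$. The function $\omega=\Delta_kw$ has the form
$$\omega=\Omega w+c_+\xi_++c_-\xi_-,\qquad \Omega w=A_b^{-1}(ibVQw+Rk^2\theta+is\theta').$$
Here $\xi_\pm$ solve $(\Delta_k+ibV)\xi_\pm=0$, equal $1$ at $z=\pm\frac12$, and vanish at the other wall. The remaining equations are
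$$w=G\omega,\qquad \int g_\pm\,\omega\,dz=0,\qquad g_\pm=\frac{\sinh k(\frac12\pm z)}{\sinh k}. \tag{A4}$$
The integral conditions express $w'(\pm\frac12)=0$.

System (A4) for $(w,c_+,c_-)$ is of the form identity plus compact. The operators used in the elimination are invertible for all $(R,s)$. Such an elimination preserves the change of index along any path (Fitzpatrick & Pejsachowicz 1991).

Let $M$ be the matrix with entries $\int g_\pm\xi_\pm\,dz$, taken over all four sign combinations. At $R=s=0$ we have $\Omega=0$, and $M$ is the Gram matrix of $g_\pm$, so (A4) has index $+1$. Hence $\iota$ equals the index of (A4). When $M$ is invertible, eliminating $c_\pm$ gives
$$\iota=\operatorname{sign}(\det M)\,\operatorname{ind}(I-T),\qquad Tw=G\Omega w-(G\xi_+,G\xi_-)\,M^{-1}\!\int\binom{g_+}{g_-}\Omega w\,dz . \tag{A5}$$

### A.3. The wall layers

Let $n=z+\frac12$, and let $\chi$ be a smooth cut-off of width $\ell$ that equals $1$ at $n=0$. Then $\xi_-=\chi-A_b^{-1}(\Delta_k+ibV)\chi$, and $\|(\Delta_k+ibV)\chi\|\le C\ell^{-3/2}$.

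Conjugation by $e^{cn/\ell}$ changes $A_b$ by $2c\ell^{-1}\partial_z-c^2\ell^{-2}$. For small fixed $c$, (A2) absorbs this change. Therefore
$$\|e^{cn/\ell}\xi_-\|+\ell\|e^{cn/\ell}\xi_-'\|\le C\ell^{1/2}.$$
Hardy's inequality gives $\|G\xi_\pm\|_X\le C\ell^{3/2}$. Since $g_+\le n$, the off-diagonal entries of $M$ are $O(\ell^2)$. The diagonal entries are complex conjugates of each other.

Put $n=\ell t$. Along a subsequence, $\xi_-$ converges to an exponentially decaying solution of
$$(\kappa^2-\partial_t^2)\xi+ib_\infty t\,\xi=0,\qquad\xi(0)=1,$$
where $\kappa=\lim k\ell$ and $b_\infty=\lim b\ell^3/12$. Consequently
$$\ell^{-1}M_{--}\to M_\infty=\int_0^\infty e^{-\kappa t}\xi\,dt .$$

We show that $M_\infty\ne0$. Results of this type go back to Wasow (1953) and Romanov (1973). The short proof below uses the quotient multiplier of Guo & Iyer (2023).

Suppose $M_\infty=0$, and solve $(\kappa^2-\partial_t^2)W=\xi$ with $W(0)=W'(0)=0$. Then $W$ decays exponentially if $\kappa>0$, and tends exponentially to a constant if $\kappa=0$. Write $W=t\psi$, so that $\psi(0)=0$, and multiply
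$$(\kappa^2-\partial_t^2)^2W+ib_\infty t(\kappa^2-\partial_t^2)W=0$$
by $\bar\psi$. The integral of the second term is purely imaginary. The real part of the first gives
$$\int_0^\infty t\big(|\psi''|^2+2\kappa^2|\psi'|^2+\kappa^4|\psi|^2\big)dt+|\psi'(0)|^2=0 .$$
Thus $W=0$, which contradicts $\xi(0)=1$. We conclude that $\det M>0$ and $\|M^{-1}\|\le C/\ell$.

### A.4. The limit operator

By (A2), $\|\theta\|\le Cs^{-2/3}\|w\|$. By (A3), $\|\theta'\|^2\le\|w\|\|\theta\|\le Cs^{-5/6}\|w\|_X^2$. The two thermal terms of $\Omega w$ are therefore bounded by
$$C\big(|R|s^{-4/3}k+s^{-1/12}\big)\|w\|_X=o(k)\|w\|_X .$$
The remaining term is at most $C\|Qw\|\le C\|w\|_X$, by Hardy's inequality. Hence $\|\Omega\|_{X\to L^2}\le C+o(k)$.

Since $\|g_\pm\|\le Ck^{-1/2}$, the second term of $T$ in (A5) has norm at most $C(k\ell)^{1/2}\|\Omega\|/k$.

If $k_\infty=\infty$, these bounds give $\|T\|\to0$, and $\iota=+1$.

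If $k_\infty<\infty$, they give $T=G(ibA_b^{-1}V)Q+o(1)$. For $\phi=V\psi$ with $\psi\in C_c^\infty$,
$$-ibVA_{-b}^{-1}\phi=\phi-VA_{-b}^{-1}\Delta_k\psi=\phi+O(1/s).$$
Such $\phi$ are dense in $L^2$, and the operators are uniformly bounded by (A2). The adjoint of $ibA_b^{-1}V$ thus tends strongly to the identity. Because $G:L^2\to X$ is compact, $T\to GQ$ in operator norm.

The operator $GQ$ is compact and self-adjoint on $X$. Its eigenvalues above $1$ are as many as the negative eigenvalues of $k_\infty^2-\partial_z^2-Q$. There is one if $k_\infty<k_*$ and none if $k_\infty>k_*$, and $1$ is not an eigenvalue. Together with (A5), this proves Proposition 1. ∎

## Appendix B. Short waves

We prove Proposition 2. Put $s=k^2$, $h=1/k$, $\vartheta=k^2\theta$ and $\rho=R/k^4=1+\mu h$, with $\mu$ bounded. System (2.2) becomes
$$
\begin{aligned}
k^2(w-\rho\vartheta)-2w''+h^2w''''+P^{-1}[(\sigma+ik^2V)(w-h^2w'')+iV''w]&=ih^2\vartheta',\\
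k^2(\vartheta-w)-\vartheta''+(\sigma+ik^2V)\vartheta&=0 .
\end{aligned}\tag{B1}
$$

### B.1. Absence of steady modes

Let $\sigma=0$ and $N^2=\|w\|^2+\|\vartheta\|^2$. Test the two equations with $w$ and $\rho\vartheta$, and add the real parts. The leading terms combine to $\rho k^2\|w-\vartheta\|^2-\mu k\|w\|^2$, and we obtain
$$\|w'\|^2+\|\vartheta'\|^2+h^2\|w''\|^2\le CkN^2 .$$

Next test with $Vw$ and $\rho V\vartheta$, and add the imaginary parts. The terms that couple $w$ and $\vartheta$ at order $k^2$ cancel. Moreover, $-\operatorname{Re}\int V^2w''\bar w\,dz\ge-CN^2$. Hence
$$k^2(\|Vw\|^2+\|V\vartheta\|^2)\le C\big(N\|w'\|+N\|\vartheta'\|+h^2\|w''\|\|w'\|+N^2\big)\le Ck^{1/2}N^2 .$$
Inequality (A1) now gives $N^2\le Ck^{-1/4}N^2$, so $N=0$ for large $k$.

We may enlarge $C_1$ so that $C_1>C_0$. At $\mu=-C_1$, (I2) gives $\iota=+1$, and the index is constant for $|\mu|\le C_1$. This proves part 1.

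### B.2. Modes of the jet core

The profile $V$ attains its maximum at $z_*=-1/\sqrt{12}$. Put
$$z=z_*+t/\sqrt k,\qquad \sigma=-ik^2V_*+k\lambda,\qquad U_k=k(V_*-V)=t^2(2|z_*|-z)/6 .$$
Across the gap, $U_k$ is comparable to $t^2$ and $|\partial_tU_k|\le C|t|$. Also $U_k\to t^2/(4\sqrt3)$ locally uniformly.

Divide (B1) by $k$ and test the equations with $\tilde w$ and $\rho\tilde\vartheta$. With $L^2$ products in $t$, the resulting form is the sum of a principal part
$$
\begin{aligned}
&k(w-\vartheta,\tilde w-\tilde\vartheta)+2(w_t,\tilde w_t)+(\vartheta_t,\tilde\vartheta_t)+h(w_{tt},\tilde w_{tt})\\
&\quad-i\big[P^{-1}(U_kw,\tilde w)+P^{-1}h(U_kw_t,\tilde w_t)+(U_k\vartheta,\tilde\vartheta)\big],
\end{aligned}
$$
the terms $(\lambda/P-\mu)(w,\tilde w)+\lambda(\vartheta,\tilde\vartheta)$, and a remainder.

After multiplication by $e^{i\pi/4}$, the principal part is coercive and defines a norm. For bounded $(\lambda,\mu)$, the remainder is $O(h)$ in that norm.

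Sequences bounded in these norms, extended by zero, are relatively compact in $L^2(\mathbb R)^2$. Their limits satisfy $w=\vartheta=f$. Testing with $\tilde w=\tilde\vartheta\in C_c^\infty$ identifies the limit equation as
$$-3f_{tt}+\Gamma\Big(\lambda-\frac{it^2}{4\sqrt3}\Big)f=\mu f,\qquad \Gamma=1+P^{-1}.$$
The same compactness shows that the inverses of the principal part plus remainder converge in operator norm on $L^2(\mathbb R)^2$. The eigenvalue problem is thus an analytic compact fixed-point problem that converges locally uniformly in $(\lambda,\mu)$. Simple eigenvalues of the limit persist, remain simple, and converge together with their $\mu$-derivatives.

The limit is the complex harmonic oscillator (Davies 1999). Its eigenvalues are simple and are given by
$$\Gamma\lambda_j=\mu-(2j+1)\nu e^{-i\pi/4},\qquad \nu=(\sqrt3\,\Gamma/4)^{1/2},\quad j\ge0 .$$
Hence a simple eigenvalue of (2.2) crosses the imaginary axis transversally at $\mu=\nu/\sqrt2+o(1)$, with $\omega_0=V_*k^2+O(k)$. The symmetry $f(z)\mapsto\overline{f(-z)}$ supplies its complex conjugate.

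It remains to exclude resonances. Zero is not an eigenvalue, by §B.1. For any eigenvalue, test (B1) with $w$ and $\rho\vartheta$ and add the imaginary parts. With $J=P^{-1}(|w|^2+h^2|w'|^2)+\rho|\vartheta|^2$, this gives
$$\Big|\int(\operatorname{Im}\sigma+k^2V)\,J\,dz\Big|\le Ck\int J\,dz .$$
Therefore $|\operatorname{Im}\sigma|\le V_*k^2+Ck<2\omega_0$, which proves part 2. ∎
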